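\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\rao}{{\rightarrow}}
\newcommand{\lao}{{\leftarrow}}
\newcommand{\StS}{\mathsf{StS}}
\newcommand{\scat}{\mathsf{Scat}}
\newcommand{\lin}{\mathsf{Lin}}
\newcommand{\strong}{\leq_{s}}
\newcommand{\inj}{\leq_{i}}
\newcommand{\Dtwo}{\check{\mathrm{D}}_2(\mathbf{\Pi}^1_1)}

\begin{document}

\title[The complexity of strong surjectivity]
{Strongly surjective linear orders: a short computation of their complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Camerlo, Carroy and Marcone showed that the countable linear orders which can
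be mapped monotonically onto all their suborders form a $\Dtwo$-complete set.
We give a short proof. Hardness is obtained from sums of Kleene--Brouwer
orders. The upper bound comes from an arithmetical recursion on intervals that
has a unique solution, and it needs neither ranks nor uniformization theorems.
\end{abstract}

\keywords{Linear orders, epimorphisms, analytic and coanalytic sets, strong
surjectivity}
\subjclass[2020]{03E15, 06A05}

\maketitle

\section{Introduction}

A linear order $L$ may occur in a linear order $K$ as a suborder or as a
quotient. In the first case there is an \emph{embedding} (a strictly
increasing map) of $L$ into $K$, and we write $L\inj K$. In the second there
is an \emph{epimorphism} (a non-decreasing surjection) of $K$ onto $L$, and we
write $L\strong K$. Picking a point in each fibre shows that $L\strong K$
implies $L\inj K$. Camerlo, Carroy and Marcone \cite{CCM} studied the orders
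$K$ for which the converse holds.

All linear orders below, including suborders and summands, are countable and
non-empty.

\begin{definition}
An order $K$ is \emph{strongly surjective} if $L\strong K$ whenever $L\inj K$.
It is \emph{scattered} if $\Q\not\inj K$.
\end{definition}

Let $\lin\subseteq2^{\N\times\N}$ be the Polish space of linear orders on
non-empty subsets of $\N$, and let $\StS$ and $\scat$ consist of its strongly
surjective and of its scattered members, respectively. The class $\Dtwo$
consists of the sets $\mathsf A\cup\mathsf B$ with $\mathsf A$ analytic and
$\mathsf B$ coanalytic. A set is \emph{hard} for a class if every member of
the class in a zero-dimensional Polish space is a continuous preimage of it,
and \emph{complete} if moreover it belongs to the class.

Our purpose is to give a simpler proof of the main theorem of \cite{CCM},
together with the refinements established there for the two halves of $\StS$.

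\begin{theorem}[Camerlo, Carroy, Marcone]\label{main}
The set $\StS$ is $\Dtwo$-complete. Moreover, $\StS\cap\scat$ is $\Pi^1_1$ and
$\mathbf\Pi^1_1$-complete, and $\StS\setminus\scat$ is $\Sigma^1_1$ and
$\mathbf\Sigma^1_1$-complete.
\end{theorem}

The only earlier proof we know is the original one. Its lower bound uses the
map $(K,L)\mapsto\Z^K(1+L)\omega$. This requires showing that every power
$\Z^K$ is strongly surjective, and that strong surjectivity is preserved under
products and under cancellation of a scattered left factor. We use instead
\[
(K,L)\longmapsto(K\omega)^\star+(K+L)\omega,
\]
having arranged that each of $K$ and $L$ is either a well-order or
non-scattered. None of those three results is then needed.

For the upper bound, the authors of \cite{CCM} construct for each scattered
$K$, by induction on the Hausdorff rank, a $\Delta^1_1(K)$ map that selects an
epimorphism of $K$ onto $L$ whenever there is one. They rely on the effective
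perfect set theorem, on codes for $\Delta^1_1$ sets, on quantification over
$\Delta^1_1$ reals and on two uniformization theorems. We do not select
epimorphisms, but only record which intervals of $L$ are images of which
intervals of $K$. This record is a subset of $\N^4$, and for scattered $K$ it
is the unique solution of a simple recursion. Hence $L\not\strong K$ can be
expressed by saying that \emph{some} solution gives a negative answer, which
is a $\Sigma^1_1$ statement.

The two proofs share one deep ingredient, due to Landraitis \cite{Lan} and
proved again in \cite{Epi}. As in \cite{CCM}, it is quoted without proof.

\begin{theorem}[Landraitis]\label{wqo}
For every sequence $(L_n)_{n\in\N}$ of countable linear orders there are $m<n$
with $L_m\strong L_n$. In particular, every non-empty set of countable linear
orders has a $\strong$-minimal member.
\end{theorem}

We apply it only once, in Lemma \ref{tail}. No result of \cite{CCM} is
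assumed: the elementary facts that we borrow are proved again, and credited
where they appear.
\medskip

The paper is arranged as follows. Section \ref{basics} deals with
non-scattered orders and gives a criterion for the existence of an epimorphism
from a stable order. Section \ref{lower} contains the reduction (Theorem
\ref{hard}). In Section \ref{upper} we set up the recursion, prove that its
solution is unique (Proposition \ref{unique}), and deduce Theorem \ref{main}.

\subsection{Notation and standard facts}
We write $\simeq$ for isomorphism, $K^\star$ for the reverse of $K$, and $LK$
for $\sum_{k\in K}L$. The \emph{mirror} of a statement is obtained by
reversing all orders in it. By an \emph{interval} we always mean a set
$[a,b]=\{x\mid a\leq x\leq b\}$ with $a\leq b$. We also use
$(\lao,a]=\{x\mid x\leq a\}$ and $[a,\rao)=\{x\mid x\geq a\}$, with a
subscript when the ambient order needs to be named. A subset is \emph{cofinal}
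if it meets every $[a,\rao)$, and \emph{coinitial} if it meets every
$(\lao,a]$.

Apart from Theorem \ref{wqo}, we use the following textbook facts (see
\cite{Kec} and \cite{Mos} for the last three).
\begin{itemize}
\item A countable dense order without endpoints is isomorphic to $\Q$. In
  particular $\Q L\simeq\Q$ for every $L$.
\item The class $\Sigma^1_1$ contains the arithmetical relations and is closed
  under $\wedge$, $\vee$, number quantifiers and existential quantifiers over
  reals.
\item The set of well-founded trees on $\N$ is $\mathbf\Pi^1_1$-complete. Our
  trees always contain the empty sequence.
\item In the \emph{Kleene--Brouwer order} on $\N^{<\N}$, $s$ precedes $t$ if
  $s$ properly extends $t$, or if $s$ is smaller at the first place where they
  differ. A tree is well-founded if and only if this order well-orders it.
\end{itemize}

\section{Strong surjectivity and stability}\label{basics}

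\subsection{Non-scattered orders}
Our first lemma serves for both bounds. The case of a single order is
\cite[Lemma 1.17]{Mon}, and the argument is the usual one.

\begin{lemma}\label{double}
Let $\mathcal C$ be a set of linear orders such that for every
$M\in\mathcal C$ there is $M'\in\mathcal C$ with $M'+M'\inj M$. Then no member
of $\mathcal C$ is scattered.
\end{lemma}

\begin{proof}
Applying the hypothesis twice, for every $M\in\mathcal C$ we find
$M''\in\mathcal C$ with $M''4\inj M$, and so with $M''+1+M''\inj M$. Thus $M$
contains a point having a copy of a member of $\mathcal C$ on each side. Pick
such a point, do the same inside each of the two copies, and continue. The
points picked are ordered like the dyadic rationals in $(0,1)$.
\end{proof}

The equivalence of (1) and (2) below appears in \cite[Section 2]{CCM}.

\begin{proposition}\label{nonscat}
For any order $K$ the following are equivalent:
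\begin{enumerate}
\item $K$ is strongly surjective and not scattered;
\item $\Q\strong K$;
\item $K$ contains a coinitial and cofinal copy of $\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
By definition (1) implies (2). If (2) holds, then $K$ is not scattered and
$L\strong\Q L\simeq\Q\strong K$ for every $L$, which gives (1). Picking a
point in each fibre of an epimorphism onto $\Q$ shows that (2) implies (3).

Finally, let $e:\Q\to K$ be an embedding with coinitial and cofinal range.
Then $g(x)=\sup\{q\in\Q\mid e(q)\leq x\}$ defines a non-decreasing map
$g:K\to\R$ with $g(e(q))=q$. Its range is a countable set of reals containing
$\Q$, hence is isomorphic to $\Q$. So (3) implies (2).
\end{proof}

\subsection{Building epimorphisms}
We shall use three evident operations.
\smallskip

\emph{Restriction.} An epimorphism $f:K\to L$ maps $[a,b]$ onto $[f(a),f(b)]$,
and likewise for $(\lao,a]$ and $[a,\rao)$. It sends a minimum to a minimum
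and a maximum to a maximum.
\smallskip

\emph{Truncation.} The maps $x\mapsto\max(x,a)$ and $x\mapsto\min(x,b)$, and
their composition, are epimorphisms of $K$ onto $[a,\rao)$, $(\lao,b]$ and
$[a,b]$.
\smallskip

\emph{Gluing.} Let $K$ and $L$ be covered, from left to right, by convex
pieces $K_i$ and $L_i$ ($i<n$, where $n\leq\omega$) with $L_i\strong K_i$.
Suppose either that the pieces are disjoint in both orders, or that in both
orders the maximum of each piece is the minimum of the next. Then
$L\strong K$. Indeed, epimorphisms $K_i\to L_i$ agree at shared endpoints, so
their union is an epimorphism.
\smallskip

The next notion is implicit in \cite{Lan} and was named in \cite{CCM}.

\begin{definition}
An order $K$ is \emph{stable} if $K\strong[x,\rao)$ for every $x\in K$.
\end{definition}

A stable order has a minimum, and it has no maximum unless it is a singleton.
Its images can be recognized by looking only at intervals. This idea also
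underlies the inductive step in \cite[Section 4]{CCM}.

\begin{lemma}\label{criterion}
Let $K$ be stable with minimum $a$, and let $L$ have minimum $c$. Then
\[
L\strong K\iff\forall y\in L\ \exists x\in K\ \ [c,y]\strong[a,x].
\]
\end{lemma}

\begin{proof}
The forward implication follows by restriction. Assume the right-hand side,
and take an interval $[y,y']$ of $L$ and a point $x\in K$. By truncation, the
assumption and stability,
\[
[y,y']\strong[c,y']\strong K\strong[x,\rao).
\]
Fix an epimorphism of $[x,\rao)$ onto $[y,y']$. By restriction,
$[y,y']\strong[x,x']$ for every $x'$ in the fibre over $y'$, which is a
non-empty final segment of $K$.

Now let $c=c_0\leq c_1\leq\cdots$ be cofinal in $L$. By the previous paragraph
we can recursively choose $a=a_0\leq a_1\leq\cdots$, cofinal in $K$, with
$[c_i,c_{i+1}]\strong[a_i,a_{i+1}]$ for all $i$. Gluing gives $L\strong K$.
\end{proof}

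The following examples, known from \cite{Epi} and \cite[Section 2]{CCM}, are
the only scattered strongly surjective orders that the lower bound needs.

\begin{corollary}\label{ordinals}
If $\alpha,\beta>0$ are countable ordinals, then
$(\alpha\omega)^\star+\beta\omega$ is strongly surjective.
\end{corollary}

\begin{proof}
Each segment $[x,\rao)$ of the ordinal $\beta\omega$ contains a copy of
$\beta\omega$, and so is isomorphic to it. Thus $\beta\omega$ is stable. Every
suborder of $\beta\omega$ is isomorphic to an initial segment, to which Lemma
\ref{criterion} applies with $x=y$. Hence $\beta\omega$ is strongly
surjective, and by symmetry so is $(\alpha\omega)^\star$.

Let $L$ be a suborder of the sum. If $L$ meets both summands, map each summand
onto its intersection with $L$ and glue. Otherwise, truncate the sum to the
summand containing $L$, and then map that summand onto $L$.
\end{proof}

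\section{A lower bound for the complexity of $\StS$}\label{lower}

We start with a folklore strengthening of the Kleene--Brouwer construction.

\begin{lemma}\label{KB}
Let $\mathsf B$ be a coanalytic subset of a zero-dimensional Polish space $Z$.
There is a continuous map $z\mapsto L_z$ from $Z$ to $\lin$ such that $L_z$ is
a well-order if $z\in\mathsf B$, and is not scattered if $z\notin\mathsf B$.
\end{lemma}

\begin{proof}
Choose a continuous map $z\mapsto T_z$ into the trees on $\N$ such that $T_z$
is well-founded exactly when $z\in\mathsf B$. For $s\in\N^{<\N}$ define
$\bar s$, of the same length, by $\bar s(i)=\lfloor s(i)/2\rfloor$. Let $L_z$
be the tree $\{s\mid\bar s\in T_z\}$ with the Kleene--Brouwer order, viewed as
a member of $\lin$ through a fixed enumeration of $\N^{<\N}$. It depends
continuously on $z$.

If $T_z$ is well-founded then so is the new tree, and $L_z$ is a well-order.
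If $T_z$ has an infinite branch $w$, then $\{s\mid\bar s\subset w\}$ is a copy
in $L_z$ of the Kleene--Brouwer order $M$ of the full binary tree. Since
$M\simeq M+M+1$, Lemma \ref{double} shows that $M$ is not scattered.
\end{proof}

\begin{theorem}\label{hard}
The sets $\StS$, $\StS\cap\scat$ and $\StS\setminus\scat$ are hard for
$\Dtwo$, $\mathbf\Pi^1_1$ and $\mathbf\Sigma^1_1$, respectively.
\end{theorem}

\begin{proof}
Let $\mathsf A$ be analytic and $\mathsf B$ coanalytic in a zero-dimensional
Polish space $Z$. Apply Lemma \ref{KB} to $Z\setminus\mathsf A$ to get
$z\mapsto K_z$, and to $\mathsf B$ to get $z\mapsto L_z$. With the usual
coding of sums and products,
\[
F(z)=(K_z\omega)^\star+(K_z+L_z)\omega
\]
defines a continuous map $F:Z\to\lin$. There are three cases.
\begin{enumerate}
\item If $z\in\mathsf A$, then $K_z$ is not scattered, so $F(z)$ is a
  $\Z$-indexed sum of non-scattered orders. Taking a copy of $\Q$ in each
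  summand yields a coinitial and cofinal copy of $\Q\Z\simeq\Q$. By
  Proposition \ref{nonscat}, $F(z)\in\StS\setminus\scat$.
\item If $z\in\mathsf B\setminus\mathsf A$, then $K_z$ and $K_z+L_z$ are
  well-orders. So $F(z)$ is scattered, and $F(z)\in\StS$ by Corollary
  \ref{ordinals}.
\item If $z\notin\mathsf A\cup\mathsf B$, then $F(z)$ is not scattered, since
  it contains $L_z$. Its initial segment $(K_z\omega)^\star$ is a reversed
  well-order, so no copy of $\Q$ is coinitial in $F(z)$. By Proposition
  \ref{nonscat}, $F(z)\notin\StS$.
\end{enumerate}
Hence $F^{-1}(\StS)=\mathsf A\cup\mathsf B$. The other two assertions follow
by taking $\mathsf A=\emptyset$ and $\mathsf B=\emptyset$, respectively.
\end{proof}

\section{An upper bound for the complexity of $\StS$}\label{upper}

\subsection{Subdividing intervals}
The next observation is Landraitis's \cite[Lemma 2.2]{Lan}; see also
\cite[Section 4]{CCM}.

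\begin{lemma}\label{tail}
Every order $K$ has a point $b$ such that $[x,\rao)$ is stable for all
$x\geq b$.
\end{lemma}

\begin{proof}
By Theorem \ref{wqo}, choose $b$ so that $[b,\rao)$ is $\strong$-minimal among
the segments $[x,\rao)$ of $K$. Let $b\leq x\leq x'$. Truncation gives
$[x',\rao)\strong[x,\rao)\strong[b,\rao)$, and minimality then gives
$[b,\rao)\strong[x',\rao)$. Therefore $[x,\rao)\strong[x',\rao)$.
\end{proof}

\begin{definition}
A \emph{stable cut} of an interval $I$ is a partition $I=A+B$ into an initial
and a final segment, both non-empty, such that $A$ and $B^\star$ are stable.

For $a<b$, a \emph{subdivision} of $[a,b]$ consists of points
$a=a_0<\dots<a_n=b$ and of a stable cut $[a_i,a_{i+1}]=A_i+B_i$ for each
$i<n$.

A \emph{scheme} for $K$ assigns a subdivision to each interval of $K$ that is
not a singleton. No compatibility between these subdivisions is required.
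\end{definition}

Finite decompositions of this kind go back to Laver \cite{Lav} in the case of
embeddings. We obtain ours by imitating the usual proof of the Heine--Borel
theorem.

\begin{lemma}\label{scheme}
Every order has a scheme.
\end{lemma}

\begin{proof}
Fix $a<b$. Let $X$ consist of $a$ and of those $x$ with $a<x\leq b$ for which
$[a,x]$ has a subdivision. Suppose that $b\notin X$. Then $[a,b]=A+B$, where
$A=\bigcup_{x\in X}[a,x]$ and $b\in B$. As $X$ is cofinal in $A$, Lemma
\ref{tail} gives $p\in X$ such that $[p,\rao)_A$ is stable. Its mirror gives
$q\in B$ such that the reverse of $(\lao,q]_B$ is stable. These two sets form
a stable cut of $[p,q]$. Since $p\in X$, it follows that $q\in X\subseteq A$,
a contradiction.
\end{proof}

An epimorphism may send a stable cut to a gap of its range. The next lemma
lets us deal with this without quantifying over gaps.

\begin{lemma}\label{cut}
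Let $[a,b]=A+B$ be a stable cut, and let $[c,d]$ be an interval of any order.
Then $[c,d]\strong[a,b]$ if and only if every $y\in[c,d]$ satisfies
\[
\big(\exists x\in A\ \ [c,y]\strong[a,x]\big)\ \vee\
\big(\exists x\in B\ \ [y,d]\strong[x,b]\big).
\]
\end{lemma}

\begin{proof}
For the forward implication, take for $x$ a preimage of $y$ under an
epimorphism, and restrict.

Conversely, let $U$ and $V$ be the sets of $y\in[c,d]$ satisfying the first
and the second disjunct, and assume $U\cup V=[c,d]$. We have $c\in U$ and
$d\in V$. By truncation, $U$ is an initial and $V$ a final segment of $[c,d]$.
If some $y$ lies in $U\cap V$, with witnesses $x\in A$ and $x'\in B$, glue
epimorphisms
\[
[a,x]\to[c,y],\qquad[x,x']\to\{y\},\qquad[x',b]\to[y,d].
\]
Otherwise $[c,d]=U+V$. Lemma \ref{criterion} and its mirror give $U\strong A$
and $V\strong B$, and we glue again.
\end{proof}

\subsection{A recursion for epimorphisms}

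\begin{definition}
Let $S$ be a scheme for $K$, and let $L$ be any order. An \emph{$S$-table} for
$L$ is a relation $R$ between intervals of $L$ and intervals of $K$ such that,
for every interval $[c,d]$ of $L$:
\begin{itemize}
\item[(T1)] For $a\in K$, $[c,d]\mathrel R[a,a]$ if and only if $c=d$.
\item[(T2)] For $a<b$ in $K$, let $(a_i)_{i\leq n}$, $(A_i,B_i)_{i<n}$ be the
  subdivision that $S$ assigns to $[a,b]$. Then $[c,d]\mathrel R[a,b]$ if and
  only if there are $c=c_0\leq\dots\leq c_n=d$ such that, for all $i<n$ and
  all $y\in[c_i,c_{i+1}]$,
  \[
  \big(\exists x\in A_i\ \ [c_i,y]\mathrel R[a_i,x]\big)\ \vee\
  \big(\exists x\in B_i\ \ [y,c_{i+1}]\mathrel R[x,a_{i+1}]\big).
  \]
\end{itemize}
\end{definition}

\begin{proposition}\label{unique}
The relation $\strong$ between intervals of $L$ and intervals of $K$ is an
$S$-table for $L$. If $K$ is scattered, it is the only one.
\end{proposition}

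\begin{proof}
Clearly $\strong$ satisfies (T1). By restriction and gluing,
$[c,d]\strong[a,b]$ holds if and only if there are $c=c_0\leq\dots\leq c_n=d$
with $[c_i,c_{i+1}]\strong[a_i,a_{i+1}]$ for all $i<n$. Lemma \ref{cut} turns
this into (T2).

Let $R$ be any $S$-table for $L$. Call an interval $I$ of $K$ \emph{bad} if
$R$ and $\strong$ disagree on the pair $(J,I)$ for some interval $J$ of $L$.
Suppose that $I$ is bad. By (T1) it is not a singleton. Since both relations
satisfy (T2), there is a bad interval $I'$ contained in one of the sets $A_i$
or $B_i$ of the subdivision of $I$.

We claim that $I'+I'\inj I$. This is clear if $I'$ is a singleton. Otherwise
assume, by symmetry, that $I'\subseteq A_i$. Then $A_i$ is stable and not a
singleton, so it contains a point $x>\max I'$. By stability $A_i$ embeds into
$[x,\rao)_{A_i}$. This places a second copy of $I'$ in $I$, to the right of
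the first, and proves the claim.

By Lemma \ref{double}, no bad interval is scattered. So if $K$ is scattered
there are no bad intervals, and $R$ coincides with $\strong$.
\end{proof}

\subsection{Counting quantifiers}

\begin{theorem}\label{coanalytic}
The set $\mathsf E=\{(L,K)\in\lin\times\scat\mid L\strong K\}$ is a $\Pi^1_1$
subset of $\lin\times\lin$.
\end{theorem}

\begin{proof}
Call a pair $a\leq b$ in $K$ \emph{suitable} if $(\lao,a]^\star$ and
$[b,\rao)$ are stable. Suitable pairs exist by Lemma \ref{tail} and its
mirror. Take any such pair. By restriction and gluing, $L\strong K$ holds if
and only if there are $c\leq d$ in $L$ with
\[
(\lao,c]\strong(\lao,a],\qquad[c,d]\strong[a,b],\qquad[d,\rao)\strong[b,\rao).
\]
By Lemma \ref{criterion} and its mirror, this is equivalent to
$\varphi_{a,b}({\strong})$, where $\varphi_{a,b}(R)$ is the following
statement, in which $c,d,y$ range over $L$ and $x$ over $K$:
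\begin{multline*}
\exists c\ \exists d\geq c\ \Big(
\big(\forall y\leq c\ \exists x\leq a\ \ [y,c]\mathrel R[x,a]\big)
\ \wedge\ [c,d]\mathrel R[a,b]\\
\wedge\ \big(\forall y\geq d\ \exists x\geq b\ \ [d,y]\mathrel R[b,x]\big)\Big).
\end{multline*}
Lemma \ref{scheme} and Proposition \ref{unique} now show that
$(L,K)\notin\mathsf E$ if and only if
\begin{quote}
$\Q\inj K$, or there exist a suitable pair $a\leq b$ in $K$, a scheme $S$ for
$K$ and an $S$-table $R$ for $L$ such that $\varphi_{a,b}(R)$ fails.
\end{quote}

It remains to check that this condition is $\Sigma^1_1$. An interval is given
by its endpoints, so $R$ is a subset of $\N^4$. A scheme assigns to pairs of
integers finitely many integers and finitely many subsets of $\N$, so it is
coded by a real. In (T1), (T2) and $\varphi_{a,b}(R)$ all quantifiers range
over integers or finite sequences of integers, so these statements are
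arithmetical in $K$, $L$, $S$ and $R$. An order $A$ is stable when for every
$x\in A$ there exists an epimorphism of $[x,\rao)_A$ onto $A$, and this is
$\Sigma^1_1$. Consequently, being a suitable pair and being a scheme are
$\Sigma^1_1$ conditions. So is $\Q\inj K$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{nonscat}, $\StS\setminus\scat=\{K\in\lin\mid\Q\strong K\}$,
which is $\Sigma^1_1$. On the other hand,
\[
K\in\StS\cap\scat\iff
\forall L\in\lin\ \big(L\not\inj K\ \vee\ (L,K)\in\mathsf E\big),
\]
where the instance $L=K$ of the right-hand side ensures that $K$ is scattered.
Since $\inj$ is $\Sigma^1_1$, Theorem \ref{coanalytic} shows that
$\StS\cap\scat$ is $\Pi^1_1$. Thus $\StS$ belongs to $\Dtwo$. All three sets
are complete in their classes by Theorem \ref{hard}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Epi}
R.~Camerlo, R.~Carroy and A.~Marcone,
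\emph{Epimorphisms between linear orders},
Order \textbf{32} (2015), 387--400; arXiv:1403.2158.

\bibitem{CCM}
R.~Camerlo, R.~Carroy and A.~Marcone,
\emph{Linear orders: when embeddability and epimorphism agree},
J. Math. Log. \textbf{19} (2019), no.~1, 1950003; arXiv:1701.02020.

\bibitem{Kec}
A.~S. Kechris,
\emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Lan}
C.~Landraitis,
\emph{A combinatorial property of the homomorphism relation between countable
order types},
J. Symbolic Logic \textbf{44} (1979), 403--411.

\bibitem{Lav}
R.~Laver,
\emph{On Fra\"{\i}ss\'e's order type conjecture},
Ann. of Math. (2) \textbf{93} (1971), 89--111.

\bibitem{Mon}
A.~Montalb\'an,
\emph{Equivalence between Fra\"{\i}ss\'e's conjecture and Jullien's theorem},
Ann. Pure Appl. Logic \textbf{139} (2006), 1--42.

\bibitem{Mos}
Y.~N. Moschovakis,
\emph{Descriptive Set Theory}, 2nd ed.,
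Mathematical Surveys and Monographs 155, American Mathematical Society, 2009.

\end{thebibliography}

\end{document}
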